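\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathsf{Q}}
\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\LJX}{\mathbf{LJX}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\op}{\circledast}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Operators definable by natural deduction rules]{The connectives and
quantifiers definable by natural deduction rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rules define an operator, in Belnap's sense, if they are conservative and
characterize it uniquely. We determine all connectives and quantifiers which
can be so defined over intuitionistic logic by flat rules, i.e., rules which
discharge only formulas and mention no compound formula but the one being
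defined. Every such operator is fixed by its classical truth conditions. In
particular, there is exactly one definable connective for each truth table,
and there are no others. The definable quantifiers correspond to the
first-order classes with an invariance property for subproducts. ``All,''
``some,'' and ``no'' have this property; ``not all'' does not. A closure
property characterizes the operators with harmonious introduction and
elimination rules. This answers Zach's question of when the single-conclusion
calculi generated from truth tables are complete. It is decidable whether
given introduction rules have harmonious elimination rules, but the converse
problem is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Gentzen suggested that the rules of natural deduction are definitions of the
logical constants. After Prior's \emph{tonk} had shown that not all rules can
be, Belnap \cite{Belnap} named two conditions a definition must meet: the
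rules must be conservative, and they must determine the constant uniquely.
Much of the literature on harmony is about how to write rules which meet them.
Our question is what can be defined in this way. Which connectives and
quantifiers are there, if an operator has to be given by its own rules?

For classical multi-conclusion rules, it is a familiar point that the rules
for a connective amount to a truth table \cite{Hacking}. Zach \cite{Zach}
starts from truth tables, generates rules, and restricts them to a single
conclusion to obtain ``intuitionistic'' calculi. All of these have cut
elimination. Some of them, however, are too weak to characterize their
connectives, and he leaves open when they are complete for an intuitionistic
semantics. He also points out that his method presupposes a classical
semantics for the operators. One would expect this to be a severe limitation.
Intuitionistic logic has infinitely many inequivalent formulas in a single
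variable, and only four truth tables to go with them.

We show that it is no limitation at all, as long as the rules are
\emph{flat}: they may discharge formulas and impose eigenvariable conditions,
but the only compound formula they mention is the one being defined. We do not
require that they come divided into introductions and eliminations. If such
rules define an operator over intuitionistic logic, then the operator holds at
a node of a Kripke model just in case its classical truth conditions are met
at that node and all later ones (Theorem~\ref{thm:pointwise}). We then
determine which truth conditions occur. For connectives, all do
(Corollary~\ref{cor:conn}). For quantifiers of any type, the answer is a
model-theoretic invariance condition (Theorem~\ref{thm:main}). If the rules
must be introduction and elimination rules of the usual kind, the answer is a
closure condition (Theorem~\ref{thm:gentzen}). For a truth table it says that
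two true rows with a true row below them have a true meet, and this is also
the answer to Zach's question (Theorem~\ref{thm:zach}).

Earlier work provides upper bounds, constructions, and counterexamples. Zucker
and Tragesser \cite{ZT}, Prawitz \cite{Prawitz}, and Schroeder-Heister
\cite{SH84} showed that operators given by various kinds of rules can be
expressed by the standard ones. Do\v sen and Schroeder-Heister \cite{DSH}
connected such results with interpolation, and Feferman \cite{Feferman} used
Beth's theorem for a similar purpose in the classical case. These results do
not say which of the expressible operators have rules of their own. Olkhovikov
and Schroeder-Heister \cite{OSH} showed that not all do, by exhibiting
connectives whose flat introduction rules have no matching flat elimination
rules, and conversely; see also \cite{SH15}. Avron and Lahav \cite{AL} gave a
nondeterministic Kripke semantics for single-conclusion propositional calculi
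with cut elimination, and its deterministic case is studied in \cite{CLZ}. The
Kripke semantics for truth tables at which we arrive goes back to Rousseau
\cite{Rousseau}, and Geuvers and Hurkens \cite{GH} found natural deduction
rules for it. Our theorem on connectives is the converse of their
construction. To our knowledge, neither it nor the characterizations for
quantifiers and for harmonious rules have been given before.

We first describe flat rules and restate Belnap's conditions in terms of
Kripke models (\S\ref{sec:rules}). We then pass from rules to truth conditions
(\S\ref{sec:truth}) and from truth conditions back to rules
(\S\ref{sec:back}). This yields the characterizations of the definable
quantifiers (\S\ref{sec:quant}) and of the operators with harmonious
introduction and elimination rules (\S\ref{sec:gentzen}). We apply the latter
to Zach's calculi (\S\ref{sec:zach}), and finally consider whether harmonious
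rules can be found effectively (\S\ref{sec:decide}).

\section{Flat rules}\label{sec:rules}

Our base logic is intuitionistic predicate logic $\IQC$, with $\top$ and
$\bot$ but without identity or function symbols. We use its completeness for
Kripke models and its interpolation theorem \cite{Schutte}.

Fix predicate letters $A_1,\dots,A_n$, the \emph{argument letters}, of arities
$r_1,\dots,r_n\ge0$. An operator $\Q$ of this type takes formulas
$B_1,\dots,B_n$, binds $r_i$ variables in~$B_i$, and forms a formula which we
write $\Q(\vec B)$. It is a \emph{connective} if all $r_i$ are~$0$.

\begin{defn}
An \emph{atom} is an expression $A_i(\vec x)$, or the letter~$q$, or one of
the propositional \emph{side letters} $C,C_1,C_2,\dots$. A \emph{clause} is an
expression $\Pi\vdash\Lambda$, where $\Pi$ is a finite set of atoms and
$\Lambda$ is an atom or is empty. The clause is \emph{definite} in the first
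case and \emph{negative} in the second. A \emph{flat rule} consists of a
finite list $\vec t$ of variables (its \emph{parameters}), finitely many
clauses (its \emph{premises}), and a \emph{conclusion}, which is empty or an
atom with variables among~$\vec t$. The other variables in the premises are
\emph{eigenvariables}.
\end{defn}

To apply a rule, substitute formulas $\vec B$ for the argument letters,
$\Q(\vec B)$ for~$q$, any formulas for the side letters, and any variables for
the parameters. Choose fresh eigenvariables and add a context~$\Gamma$
throughout. An empty succedent is read as~$\bot$. For instance, with $t$ a
parameter and $a$ an eigenvariable, the rules for $\exists$ are
\[
\frac{\vdash A(t)}{q}
\qquad\text{and}\qquad
\frac{\vdash q\qquad A(a)\vdash C}{C}.
\]
Gentzen's rules, general elimination rules, general introduction rules
\cite{Milne}, and the rules of \cite{GH} are all flat. Left rules of a
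single-conclusion sequent calculus are covered as well, since in the presence
of cut a formula on the left of the conclusion can be traded for another
premise. Rules which discharge rules are not flat, and neither are rules which
mention other operators, or $\Q$ applied to other arguments.

Adding a flat rule to $\IQC$ is the same as adding as axioms all instances of
\begin{equation}\label{eq:rule}
\forall\vec t\,\Bigl(\bigwedge_j\forall\vec a\,
\bigl(\textstyle\bigwedge\Pi_j\to\Lambda_j\bigr)\to\Lambda\Bigr),
\end{equation}
where the formulas put for the side letters may contain~$\vec t$. From now on
$R$ is a finite set of flat rules. Belnap's conditions are as follows.

\begin{defn}
$R$ \emph{defines} $\Q$ if (a) $\IQC+R$ is conservative over $\IQC$, and
(b)~$\IQC+R+R'$ proves $\Q(\vec A)\leftrightarrow\Q'(\vec A)$, where $R'$ is a
copy of $R$ for a second operator~$\Q'$.
\end{defn}

A \emph{structure} is a classical structure for the argument letters, with
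non-empty domain. A \emph{homomorphism} is a map preserving true atoms,
including nullary ones. Substructures are induced substructures. A
\emph{model} is a Kripke model: a partial order with a structure $M_w$ at each
node~$w$, such that for $w\le v$ the domain of $M_w$ is included in that
of~$M_v$ and the inclusion is a homomorphism. A \emph{proposition} is an
upward closed set of nodes. ``True at~$v$'' always means classically true,
and a clause is true if it is true for all values of its eigenvariables. We
write $\models$ for classical consequence.

Let a proposition $V$ be given as the value of~$q$. A rule is \emph{violated
at~$w$} if there are values for its parameters in $M_w$, and propositions for
its side letters, such that its premises are true at every $v\ge w$ and its
conclusion is false at~$w$. We call $V$ a \emph{solution} of $R$ if no rule
of~$R$ is violated anywhere. The restriction of a solution to the nodes
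$\ge w$ is again a solution. Flatness enters mainly through the following
observation.
\begin{itemize}
\item[$(\dagger)$] A rule violated at $w$ is also violated in the one-node
model $M_w$, if $q$ is given the truth value it has at~$w$.
\end{itemize}

\begin{lem}\label{lem:theta}
There is a sentence $\Theta(\vec A,q)$ which is forced throughout a model iff
the value of $q$ is a solution of~$R$. The universal closures of the formulas
$\Theta(\vec B,\Q(\vec B))$ axiomatize $\IQC+R$.
\end{lem}

\begin{proof}
Consider a rule with side letters $C_1,\dots,C_m$. Let $\chi_i^0=\bot$. Let
$\chi_i^{k+1}$ be the disjunction of the formulas
$\exists\vec a\bigwedge\Pi[\vec\chi^{\,k}/\vec C]$ for all premises
$\Pi\vdash C_i$, and put $\chi_i=\chi_i^m$. These formulas are positive
existential, so they are forced exactly where they are true. At each node the
iteration is monotone and stops within $m$ steps. Hence $\vec\chi$ gives, at
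each node, the least truth values for $\vec C$ which verify the premises with
a side letter on the right.

If some propositions $\vec C$ witness a violation at~$w$, then so
does~$\vec\chi$: lowering the values of the side letters keeps the other
premises true and the conclusion false. So the rule is nowhere violated iff
\eqref{eq:rule}, with $\vec\chi$ for $\vec C$, is forced everywhere. Let
$\Theta$ be the conjunction of these sentences. By completeness, $\Theta$
implies \eqref{eq:rule} with new predicates $P_i(\vec t\,)$ for the~$C_i$, and
all instances follow by substitution.
\end{proof}

The use of interpolation in the next proof follows \cite{DSH}.

\begin{prop}\label{prop:belnap}
$R$ defines $\Q$ iff $R$ has exactly one solution in every model.
\end{prop}

\begin{proof}
Let $p,p'$ be new propositional letters. If $\IQC$ proves
\begin{equation}\label{eq:implicit}
\Theta(\vec A,p)\land\Theta(\vec A,p')\to(p\leftrightarrow p'),
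\end{equation}
then interpolation gives a sentence $\varphi(\vec A)$ for which it proves
\begin{equation}\label{eq:explicit}
\Theta(\vec A,p)\to(p\leftrightarrow\varphi).
\end{equation}

Suppose $R$ defines~$\Q$. In a derivation of
$\Q(\vec A)\leftrightarrow\Q'(\vec A)$ from the axioms of
Lemma~\ref{lem:theta}, replace the sentence $\Q'(\vec A)$ by $p$ and every
other occurrence of $\Q'$ by~$\Q$. As $\Q'(\vec A)$ has no free variables,
this commutes with substitution of variables. Each axiom becomes an axiom of
$\IQC+R$ or becomes $\Theta(\vec A,p)$. So $\IQC+R$ proves
$\Theta(\vec A,p)\to(p\leftrightarrow\Q(\vec A))$, and hence
\eqref{eq:implicit}. By conservativeness $\IQC$ proves \eqref{eq:implicit}, so
no model has two solutions. By \eqref{eq:explicit}, $\IQC+R$ proves
$\Q(\vec A)\leftrightarrow\varphi$ and so $\Theta(\vec A,\varphi)$. Then
$\IQC$ proves $\Theta(\vec A,\varphi)$, and every model has a solution.

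Conversely, suppose every model has exactly one solution. Then
\eqref{eq:implicit} is valid and hence provable, which gives~(b). By
\eqref{eq:explicit} the solution is always the set of nodes forcing~$\varphi$,
so $\Theta(\vec A,\varphi)$ is provable. Replacing $\Q(\vec B)$ by
$\varphi(\vec B)$ throughout a derivation now gives~(a).
\end{proof}

\section{From rules to truth conditions}\label{sec:truth}

Suppose $R$ defines~$\Q$. Let $\K_R$ be the class of structures $M$ such that
$q$ is true in the solution for the one-node model~$M$. We call $\K_R$ the
\emph{truth condition} of~$\Q$. It is the class of classical models of
$\Theta(\vec A,\top)$, and so it is a first-order class. (By this we always
mean the class of models of one sentence without identity.) For a connective,
$\K_R$ is a truth table.

\begin{thm}\label{thm:pointwise}
If $R$ defines $\Q$, its solution in any model is
\[
\{w : M_v\in\K_R\text{ for all }v\ge w\}.
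\]
Operators defined by flat rules are interderivable iff they have the same
truth condition.
\end{thm}

\begin{proof}
Let $V$ be the solution and $w$ a node. We may assume that $w$ is the least
node of the model.

Suppose every $M_v$ is in $\K_R$. Then by $(\dagger)$ no rule is violated if
$q$ is made true everywhere. By uniqueness, $w\in V$.

Now suppose $w\in V$. As $V$ is upward closed, it is enough to show that
$M_w\in\K_R$. Assume otherwise, and add a new node $w_0<w$ with $M_{w_0}=M_w$.
We show that the new model has two solutions, contrary to
Proposition~\ref{prop:belnap}. The value of $q$ at $w_0$ has no bearing on
violations at the old nodes, so only violations at $w_0$ matter.

First let $q$ be false at~$w_0$. There is no violation at $w_0$,
by~$(\dagger)$, since $q$ is false in the solution for the one-node
model~$M_w$.

Next let $q$ be true at~$w_0$, and suppose a rule is violated there. Change
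the truth values of the side letters at $w$ to those they have at~$w_0$, and
delete~$w_0$. The side letters still denote propositions, and $w$ now agrees
on every atom with the deleted node. So the rule is violated at $w$ in the
original model, which is impossible.

If $R_1$ and $R_2$ define operators with the same truth condition, they thus
have the same solution in every model. The operators are then interderivable
by Lemma~\ref{lem:theta} and completeness. Operators with different truth
conditions differ in a one-node model.
\end{proof}

So a sentence $\varphi(\vec A)$ can be equivalent to an operator defined by
flat rules only if it is forced exactly where it is true at all present and
future nodes. Two nodes suffice to refute this for each of
\[
\lnot\lnot A,\qquad \lnot(\lnot A\land\lnot B),\qquad (A\to B)\to C,
\qquad A\lor\lnot A,\qquad (A\to B)\lor C.
\]
Let all atoms be false at the lower node. For the first four formulas, let
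only $A$ be true at the upper node; for the last, let $A$ and~$C$ be true. The
first three are then forced but false at the lower node. The last two are true
at both nodes but not forced at the lower one. The third and fifth formulas
are the examples of \cite{OSH}. The second shows that no flat rules define a
classical disjunction alongside the intuitionistic one.

\section{From truth conditions to rules}\label{sec:back}

Let $\K$ be the class of models of a sentence~$\kappa$. In the next
definition, atoms and clauses contain argument letters only and share a
list~$\vec t$ of parameters. Finite sets of them are read as conjunctions.

\begin{defn}
Let $\delta$ be a finite set of atoms with variables among~$\vec t$, let $D$
be a finite set of clauses, and let $Z$ be a finite set of negative clauses.
The triple $(\delta,D,Z)$ is a \emph{ground} for $\K$ if
\[
\kappa\land\delta\models D
\qquad\text{and}\qquad
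\delta\land D\land Z\models\kappa.
\]
The pair $(\delta,Z)$ is a \emph{counterground} if
$\delta\land Z\models\lnot\kappa$. A ground or counterground \emph{holds} in a
structure if some values for $\vec t$ make all its components true.
\end{defn}

Write $Z[q]$ and $Z[C]$ for the results of putting $q$ or $C$ on the right of
every clause in~$Z$, and $\vdash\delta$ for the premises $\vdash\alpha$ with
$\alpha\in\delta$. To a ground and a counterground we assign, respectively,
the rules
\begin{equation}\label{eq:groundrules}
\frac{\vdash\delta\qquad D\qquad Z[q]}{q}
\qquad\text{and}\qquad
\frac{\vdash q\qquad\vdash\delta\qquad Z[C]}{C}.
\end{equation}

\begin{lem}\label{lem:grounds}
Suppose that some ground or counterground for $\K$ holds in every structure.
Then finitely many of them suffice for this, and the rules assigned to any
such finite collection define an operator with truth condition~$\K$.
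\end{lem}

\begin{proof}
That a given ground or counterground holds is expressed by a sentence, so the
first claim follows by compactness. Fix a model, and let $U$ be the set of $w$
with $M_v\in\K$ for all $v\ge w$. We show that $U$ is the only solution.

Give $q$ the value~$U$. Suppose the premises of the rule for a ground are true
at all $v\ge w$. At each such $v$, either $q$ is true or
$\delta\land D\land Z$ is. In both cases $M_v\in\K$, so $w\in U$. Suppose the
premises of the rule for a counterground are true at~$w$ and $C$ is false.
Then $w\in U$ and $\delta\land Z$ is true at~$w$, which is impossible. So $U$
is a solution.

Let $V$ be any solution. If $w\in V$ and $M_w\notin\K$, some counterground
holds in~$M_w$. Its rule is violated at $w$, with $\{v:v>w\}$ as the value
of~$C$. Hence $V\subseteq U$.

For the other inclusion we use the following claim. \emph{Let
$w\in U\setminus V$, and let a ground or counterground and a tuple $\vec c$ be
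given with $\delta(\vec c)$ true at~$w$. Then $Z(\vec c)$ is false at some
$v\ge w$ in $U\setminus V$.} For a counterground, take $v=w$. For a ground,
$\delta(\vec c)$ and $\kappa$, and therefore $D(\vec c)$, are true at all
$v\ge w$. The rule is not violated at~$w$, so a premise in $Z[q]$ is false at
some $v\ge w$. This $v$ is as required.

Suppose there is a node $w_0\in U\setminus V$. We construct
$w_0\le w_1\le\cdots$ in $U\setminus V$ and finite sets
$F_0\subseteq F_1\subseteq\cdots$ with $F_i\subseteq M_{w_i}$. Let $F_0$ be
any singleton. At stage~$i$, list the finitely many pairs consisting of one of
our grounds or countergrounds and a tuple $\vec c$ from $F_i$ with
$\delta(\vec c)$ true at~$w_i$. Apply the claim to each in turn, moving upward
in $U\setminus V$, and let $w_{i+1}$ be the last node reached. Each time,
$Z(\vec c)$ is falsified by finitely many true atoms. Add the elements
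occurring in these atoms to $F_i$ to get~$F_{i+1}$.

Let $L$ be the structure with domain $\bigcup_iF_i$ in which an atom is true
iff it is true at $w_i$ for all large~$i$. One of our grounds or
countergrounds holds in~$L$, say at~$\vec c$. For large~$i$, the tuple
$\vec c$ lies in $F_i$ and $\delta(\vec c)$ is true at~$w_i$. But then stage
$i$ made $Z(\vec c)$ false in~$L$. This contradiction shows that $V=U$.
\end{proof}

\begin{cor}\label{cor:conn}
Up to interderivability, flat rules define exactly $2^{2^n}$ connectives of
$n$ arguments, one for each truth table.
\end{cor}

\begin{proof}
There are no more, by Theorem~\ref{thm:pointwise}. Given a row of a truth
table, let $\delta$ be its set of true letters, and let $Z$ contain
$A_j\vdash{}$ for each false letter~$A_j$. A true row gives the ground
$(\delta,\emptyset,Z)$ and a false row the counterground $(\delta,Z)$. Apply
Lemma~\ref{lem:grounds}.
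\end{proof}

The rules obtained in this proof are the intuitionistic rules of \cite{GH}.

\section{Definable quantifiers}\label{sec:quant}

For quantifiers, not every first-order truth condition occurs. To say which
do, we need some terminology.

An \emph{extension} of $M$ is a pair $(N,h)$ with $h\colon M\to N$ a
homomorphism. It is a \emph{$\K$-extension} if $N\in\K$. The \emph{trivial}
extension is $(M,\mathrm{id})$. Let $F\subseteq M$, and let
$(N_1,h_1),\dots,(N_k,h_k)$ be extensions, $k\ge1$. A \emph{subproduct} of
them \emph{over $F$} is a substructure of $N_1\times\dots\times N_k$ which
contains $(h_1(c),\dots,h_k(c))$ for all $c\in F$. We use $c$ as a name for
this element, and for $h_i(c)$ in~$N_i$. Our clauses are Horn clauses, so a
clause with parameters in $F$ which is true in all factors is true in the
subproduct. This remains so if the clause contains $q$ or side letters,
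provided each of these receives the conjunction of its values in the factors.

\begin{defn}
$\K$ is \emph{subproduct-invariant} if every structure $M$ has a finite subset
$F$ with the following property. Let $P$ be a subproduct over $F$ of one or
more copies of the trivial extension and zero or more $\K$-extensions of~$M$.
Then $P\in\K$ iff $M\in\K$.
\end{defn}

A surjection which preserves and reflects atoms preserves and reflects all
formulas without identity. Given an extension $(N,h)$, pull the relations of
$N$ back to the disjoint union of $M$ and $N$ along $h\cup\mathrm{id}$. The
result satisfies the same formulas, with parameters from~$M$, as $N$ does, and
the inclusion of $M$ in it is a homomorphism. So any set of extensions of $M$
can be arranged as a model with root $M$ and one leaf for each extension. We
call this model a \emph{fan}.

The next lemma is a version of the standard description of the models of Horn
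theories (see \cite[ch.~9]{Hodges}).

\begin{lem}\label{lem:horn}
Let $F$ be a finite subset of $M$, and let
$\mathcal E_0\subseteq\mathcal E$ be non-empty classes of extensions of~$M$.
Among the clauses in the argument letters with parameters in~$F$, let $T$
consist of the definite ones true throughout $\mathcal E$ and the negative
ones true throughout~$\mathcal E_0$. Every finite classical model of $T$
satisfies the same sentences as some subproduct over $F$ of members
of~$\mathcal E$ whose first factor is in~$\mathcal E_0$.
\end{lem}

\begin{proof}
Let $P$ be a finite model of $T$. By duplicating elements, we may assume that
distinct parameters denote distinct elements of~$P$. Use the remaining
elements of $P$ as eigenvariables, and let $\Pi$ be the set of atoms true
in~$P$. The clause $\Pi\vdash{}$ is false in~$P$, so it is not in~$T$. Hence
there is a homomorphism $g_1$ from $P$ to a member of $\mathcal E_0$ which
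respects the parameters. For each atom $\alpha$ false in~$P$, the clause
$\Pi\vdash\alpha$ is not in $T$ either. This gives a homomorphism to a member
of $\mathcal E$ which respects the parameters and keeps $\alpha$ false. These
finitely many maps combine to a map into the product which preserves and
reflects atoms. Its image is the required subproduct.
\end{proof}

\begin{thm}\label{thm:main}
A class $\K$ is the truth condition of an operator defined by flat rules iff
it is first-order and subproduct-invariant.
\end{thm}

\begin{proof}
Let $\K=\K_R$. We know that $\K$ is first-order. Suppose invariance fails
at~$M$. For each finite $F\subseteq M$, choose a subproduct $P_F$ which is a
counterexample. Form the fan whose leaves are all the $\K$-extensions used in
these subproducts. Make $q$ true at the leaves. At the root give it the value
$e$ which is wrong for~$M$, i.e., false if $M\in\K$ and true otherwise. By
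Theorem~\ref{thm:pointwise} this is not a solution. No rule is violated at a
leaf, so some rule is violated at the root. Let $F$ be the set of values of
its parameters.

The premises are true in all factors of~$P_F$, where trivial factors carry the
values which $q$ and the side letters have at the root. So the premises are
true in~$P_F$, and $q$ has the value $e$ there. The conclusion is false
in~$P_F$, because it is false in a trivial factor. Thus $e$ is wrong for $P_F$
too. This says that $P_F\in\K$ iff $M\in\K$, contrary to the choice of~$P_F$.

Conversely, let $\K$ be subproduct-invariant and defined by~$\kappa$. By
Lemma~\ref{lem:grounds} it suffices to find a ground or counterground holding
in a given structure~$M$. Let $\kappa_M$ be whichever of $\kappa$ and
$\lnot\kappa$ is true in~$M$, and take $F$ as in the definition of invariance.
Let $\mathcal E_0$ contain just the trivial extension, let $\mathcal E$
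contain it and all $\K$-extensions, and let $T$ be as in Lemma~\ref{lem:horn}.
By that lemma and invariance, every finite model of $T$ satisfies~$\kappa_M$.

In fact every model $P$ of $T$ does. Apply invariance to $P$ itself, with a
single trivial factor: there is a finite subset of $P$ such that all
substructures containing it agree with $P$ on~$\kappa$. Choose a finite such
substructure which also contains the parameters. It is a model of~$T$, so it
satisfies~$\kappa_M$, and then so does~$P$.

By compactness there are a finite set $D\subseteq T$ of definite clauses and a
finite set $Z\subseteq T$ of negative clauses with $D\land Z\models\kappa_M$.
As $D$ is true in every $\K$-extension of~$M$, it follows from $\kappa$
together with the atoms true in~$M$. So $\kappa\land\delta\models D$ for a
finite set $\delta$ of these atoms. Regard all elements of $M$ mentioned in
$\delta$, $D$, $Z$ as parameters. If $M\in\K$, then $(\delta,D,Z)$ is a ground
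which holds in~$M$. If $M\notin\K$, then $\kappa\land\delta\land Z$ is
contradictory, so $(\delta,Z)$ is a counterground which holds in~$M$.
\end{proof}

Here are three truth conditions which belong to no operator defined by flat
rules. In each case $M$ has a single element $m$ and $N$ contains~$M$.
\begin{enumerate}
\item ``Not all $A$ are $B$.'' Let $m$ be in $A$ and $B$, and let $N$ have a
further element in $A$ only. Then $M\notin\K$, but $M\times N\cong N\in\K$.
\item $\forall x(A(x)\lor B(x))$. Let $m$ be in $A$ only, and let $N$ have a
further element in $B$ only. Then $M,N\in\K$, but $M\times N\notin\K$.
\item $\forall x\exists y\,A(x,y)$. Let $A(m,m)$, and let $N$ have two further
elements $b,c$ with just $A(b,c)$ and $A(c,b)$. Then $M,N\in\K$, but the
substructure $\{m,b\}$ of $N\cong M\times N$ is not in~$\K$.
\end{enumerate}
Zach \cite[\S13]{Zach} gives rules for the other three corners of the square
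of opposition. He also observes that his rules for the quantifier in (3) are
incomplete. We now see that no other flat rules would do.

\section{Introduction and elimination rules}\label{sec:gentzen}

The first rule in \eqref{eq:groundrules} has $q$ in its premises. It is
therefore not an introduction rule in Gentzen's sense, which would state
grounds for $\Q(\vec A)$ in terms of $\vec A$ alone. Call a flat rule an
\emph{introduction rule} if $q$ is its conclusion and occurs nowhere else, and
an \emph{elimination rule} if $\vdash q$ is a premise and $q$ occurs nowhere
else. A finite set of such rules is \emph{harmonious} if it defines an
operator.

The introduction rules say that a solution contains a certain proposition, and
the elimination rules say that it is contained in another. By
Proposition~\ref{prop:belnap}, harmony means that these two always coincide.
This is the agreement of introduction meaning and elimination meaning required
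in \cite{SH15}.

\begin{defn}
$\K$ is \emph{subproduct-closed} if for every $M\in\K$, every subproduct over
$M$ of $\K$-extensions of $M$ is in~$\K$.
\end{defn}

\begin{thm}\label{thm:gentzen}
A class $\K$ is the truth condition of an operator with harmonious
introduction and elimination rules iff it is first-order and
subproduct-closed. The rules can then be chosen so that no elimination rule
has both parameters and eigenvariables.
\end{thm}

\begin{proof}
Let $\K=\K_R$ with $R$ harmonious. Take $M\in\K$, finitely many
$\K$-extensions of~$M$, and a subproduct $P$ of them over~$M$. In their fan,
make $q$ true at the leaves only. By Theorem~\ref{thm:pointwise} a rule is
violated, necessarily at the root. It is an introduction rule, since $q$ is
false there. Its premises do not contain $q$ and are true at all leaves, so
they are true in~$P$. Making $q$ false in the one-node model $P$ would violate
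the rule. Hence $P\in\K$.

Conversely, let $\K$ be subproduct-closed and defined by~$\kappa$. We first
show that
\begin{equation}\label{eq:normal}
\models\kappa\leftrightarrow\sigma\land\upsilon
\end{equation}
for a positive existential sentence $\sigma$ and a universal
sentence~$\upsilon$. (We count $\top$ and $\bot$ as both.) Let $P$ satisfy all
consequences of $\kappa$ of these two kinds. By compactness it suffices to
show that $P\in\K$.

The sentence $\kappa$ is consistent with the negations of all positive
existential sentences false in~$P$, since otherwise it would imply a finite
disjunction of those sentences. So there is an $M\in\K$ all of whose positive
existential truths hold in~$P$. By compactness there is a homomorphism from
$M$ to an elementary extension $P'$ of~$P$. As $P'$ satisfies the universal
consequences of~$\kappa$, the atoms and negated atoms true in $P'$ are
consistent with~$\kappa$. This gives a map from $P'$ to some $N\in\K$ which
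preserves and reflects atoms. Its image is a subproduct over $M$ with the
single factor~$N$, and so is in~$\K$. It satisfies the same sentences as~$P$.
This proves \eqref{eq:normal}.

The sentence $\lnot\sigma$ is equivalent to a finite set $Z$ of negative
clauses, and $(\emptyset,Z)$ is a counterground without parameters. Write
$\upsilon$ as a conjunction of sentences
$\forall\vec t\,(\bigwedge\delta\to\alpha_1\lor\dots\lor\alpha_l)$. Each gives
a counterground $(\delta,\{\alpha_1\vdash{},\dots,\alpha_l\vdash{}\})$ without
eigenvariables. One of these countergrounds holds in every structure
outside~$\K$.

Now let $M\in\K$. By \eqref{eq:normal}, $M$ has a finite substructure
$M_0\in\K$. Let $\delta$ be the set of atoms true in~$M_0$. Apply
Lemma~\ref{lem:horn} to $M_0$, with $F=M_0$ and with
$\mathcal E_0=\mathcal E$ the class of its $\K$-extensions. By closure, every
finite model of $T$ is in~$\K$. An arbitrary model of $T$ is a directed union
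of finite ones, so it satisfies $\sigma$ and $\upsilon$ as well. By
compactness, $D\models\kappa$ for some finite $D\subseteq T$. By the
definition of $T$, we have $\kappa\land\delta\models D$. So
$(\delta,D,\emptyset)$ is a ground, and it holds in~$M$. Its rule is an
introduction rule because its last component is empty.
Lemma~\ref{lem:grounds} completes the proof.
\end{proof}

``All'' and ``no'' are given by Horn clauses, and ``some'' is preserved by
homomorphisms, so all three are subproduct-closed. The two theorems do
describe different classes of quantifiers. The truth condition
$\exists x\,A(x)\to\exists x\,B(x)$ is not subproduct-closed: extend a
structure in which $A$ and $B$ are empty by one element in $A$ and another
in~$B$, and then drop the second. Yet by Lemma~\ref{lem:grounds} it belongs to
the operator defined by
\[
\frac{A(a)\vdash q}{q}\qquad\quad
\frac{\vdash B(t)}{q}\qquad\quad
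\frac{\vdash q\qquad\vdash A(t)\qquad B(a)\vdash C}{C}.
\]

For connectives, a structure amounts to a row $u\in\{0,1\}^n$, an extension of
$u$ to a row $v\ge u$, and a subproduct to a meet. Say that a truth function
$f$ \emph{has bounded meets} if $f(u)=f(v)=f(v')=1$ and $u\le v,v'$ imply
$f(v\land v')=1$.

\begin{cor}\label{cor:meets}
The connectives with harmonious introduction and elimination rules correspond
one-to-one to the truth functions with bounded meets.
\end{cor}

Every truth function of at most two arguments has bounded meets. The function
$A\to(B\lor C)$ does not: it is true at $000$, $110$, $101$ and false
at~$100$. For $n\ge3$, fixing the last $n-3$ arguments gives $2^{n-3}$
disjoint cubes, in each of which a random function shows this pattern with
probability $1/16$. So at most a fraction $(15/16)^{2^{n-3}}$ of all $n$-ary
truth functions have harmonious rules.

\section{Single-conclusion sequent calculi}\label{sec:zach}

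We recall the calculi $\LJX$ of \cite[\S\S2, 3, 8]{Zach}. Let $\op$ be a
connective in a set $X$, with truth function~$f$. A conjunctive normal form of
$f$ supplies the premises of a right rule, and one of $\lnot f$ those of a
left rule. A rule may be \emph{split} by selecting some formulas in a premise
and replacing the rule by several rules, each of which keeps just one of them.
The rules are split at least until no premise has two formulas on the right.
Each right rule is then an introduction rule in our sense. Each left rule
takes the form
\[
\frac{\cdots\quad\Pi_i,\Gamma\vdash\Lambda_i\quad\cdots\qquad
      \cdots\quad\Pi'_j,\Gamma\vdash\Delta\quad\cdots}
     {\op(\vec A),\Gamma\vdash\Delta},
\]
where each $\Lambda_i$ is one of the arguments, $\Delta$ has at most one
formula, and $\Delta$ is empty if there is no premise of the second kind. This
is an elimination rule with a side letter for~$\Delta$. We call such rules
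\emph{restricted rules} for~$f$. They are classically sound. The calculus
$\LJX$ has restricted rules for each $\op\in X$, initial sequents, and the
structural rules including cut, and no other connectives.

Let $w$ force $\op(\vec B)$ iff, for all $v\ge w$, the function $f$ is true of
the row recording which $B_i$ are forced at~$v$. We call this the
\emph{pointwise semantics}.

\begin{thm}\label{thm:zach}\leavevmode
\begin{enumerate}
\item If the rules for each $\op\in X$ are harmonious, $\LJX$ is sound and
complete for the pointwise semantics, also for derivations from assumed
sequents.
\item If the rules for $\op$ are not harmonious, replacement of equivalents
fails: for distinct letters $\vec p,\vec r$, the sequent
$\op(\vec p)\vdash\op(\vec r)$ cannot be derived from the sequents
$p_i\vdash r_i$ and $r_i\vdash p_i$.
\item A truth function has harmonious restricted rules iff it has bounded
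meets. If it does, such rules result from any two normal forms by splitting
the right rule in its succedents only and the left rule completely.
\end{enumerate}
\end{thm}

\begin{proof}
The arguments for (1) and (2) are of the kind used in \cite{AL}.

(1) By classical soundness, the truth condition of $\op$ is~$f$. So the
calculus is sound by Theorem~\ref{thm:pointwise}. For completeness, fix a set
of assumed sequents. Write $T\Rightarrow\Delta$ if $\Gamma\vdash\Delta$ is
derivable from them for some finite $\Gamma\subseteq T$. Take as nodes the
sets $T$ which, for some~$\Delta$, are maximal with $T\not\Rightarrow\Delta$,
and order them by inclusion. By cut, nodes are closed under~$\Rightarrow$. By
Zorn's lemma, any $S$ with $S\not\Rightarrow\Lambda$ is included in a node
which does not contain~$\Lambda$.

Given $\op(\vec B)$, make $A_i$ true at $T$ iff $B_i\in T$, and $q$ true iff
$\op(\vec B)\in T$. This is a solution. Indeed, if a premise
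$\Pi\vdash\Lambda$ without side letters is true at all nodes above~$T$, then
$T\cup\Pi\Rightarrow\Lambda$. So no right rule is violated. Suppose a left
rule is violated at a node $T$ which is maximal for~$\Delta$. Then
$\op(\vec B)\in T$ and $T\cup\Pi_i\Rightarrow\Lambda_i$ for all~$i$. The side
letter is false at~$T$, so no $\Pi'_j$ is included in~$T$. By maximality
$T\cup\Pi'_j\Rightarrow\Delta$. The rule, with weakening if needed, gives
$T\Rightarrow\Delta$, a contradiction.

By Theorem~\ref{thm:pointwise} and induction on formulas, a node forces
exactly its members. The assumed sequents therefore hold at all nodes, and
each underivable sequent fails at one.

(2) Restricted rules have a solution in every model. Take the set of $w$ such
that the premises of some one right rule are true at all $v\ge w$. At such a
$w$ the function $f$ is true, so by $(\dagger)$ and classical soundness no
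left rule is violated. If the rules for $\op$ are not harmonious, some model
therefore has solutions $V\not\subseteq V'$. (This cannot happen for a nullary
connective, which has a right or left rule without premises.) Give both $p_i$
and $r_i$ the value of~$A_i$. Give $\op(\vec p)$ the value $V$, give
$\op(\vec r)$ the value~$V'$, and recursively give every other compound
formula some solution for the values of its arguments. All rules of $\LJX$ are
sound for this assignment. The assumed sequents hold, and
$\op(\vec p)\vdash\op(\vec r)$ does not.

(3) Necessity follows from Corollary~\ref{cor:meets}. Suppose $f$ has bounded
meets, and split as indicated. The premises of each left rule are single
literals, and their conjunctions make up a disjunctive normal form
of~$\lnot f$. So the left rules are, in effect, the rules for a set of
countergrounds covering all false rows. The premises of each right rule
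imply~$f$. As in Lemma~\ref{lem:grounds}, the pointwise value $U$ is a
solution, and every solution $V$ is included in it.

Let $w\in U$ have row~$u$, and let $S$ be the set of true rows $\ge u$. This
set is closed under meets. Consider a clause $\Pi\vdash B_1,\dots,B_l$ of the
normal form of~$f$, with $l\ge1$. Some $\Pi\vdash B_j$ is true throughout~$S$,
for otherwise the meet of $l$ counterexamples would be a member of $S$
falsifying the clause. Choosing such a $B_j$ for each of these clauses, we
obtain a right rule whose premises are true throughout~$S$, and hence at all
$v\ge w$. So $w\in V$.
\end{proof}

Part (3) accounts for the two failures noted in \cite[\S8]{Zach}. The first
rules considered there for exclusion are not split enough on the left, and the
second rules for the Sheffer stroke are split too much on the right. Both
connectives are binary, so both failures can be repaired. For $A\to(B\lor C)$,
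no choice of normal forms and splittings succeeds.

\section{Finding harmonious rules}\label{sec:decide}

One may take the introduction rules as given and look for elimination rules to
match, or proceed the other way around. For quantifiers these tasks are very
different.

\begin{thm}\label{thm:decide}\leavevmode
\begin{enumerate}
\item It is decidable whether a finite set $I$ of introduction rules can be
completed by elimination rules to a harmonious set. If it can, such rules can
be computed.
\item It is undecidable whether a finite set $E$ of elimination rules can be
completed by introduction rules to a harmonious set. It is also undecidable
whether a given set of rules is harmonious.
\end{enumerate}
\end{thm}

\begin{proof}
We use two facts about classical relational sentences: satisfiability is
decidable for the prefix class $\exists^*\forall^*$, and undecidable in
general \cite{BGG}.

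(1) For $\rho\in I$, let $H_\rho(\vec t\,)$ say that some truth values for the
side letters make the premises of $\rho$ true. This is equivalent to a
universal formula, and it is preserved by subproducts. The least such truth
values form propositions, as in Lemma~\ref{lem:theta}. So $\rho$ is violated
at $w$ iff $q$ is false at $w$ and, for some $\vec c$ in~$M_w$,
$H_\rho(\vec c)$ is true at all $v\ge w$.

Let $\kappa$ be $\bigvee_\rho\exists\vec t\,H_\rho$, let $\K$ be its class of
models, and let $s\ge1$ bound the number of parameters in a rule of~$I$. Write
$\delta_M$ for the set of atoms true in~$M$. The following condition is
decidable, as it involves finitely many $\exists^*\forall^*$ satisfiability
tests.
\begin{itemize}
\item[$(*)$] For each $M\in\K$ with at most $s$ elements there are $\rho\in I$
and $\vec c$ in $M$ with $\kappa\land\delta_M\models H_\rho(\vec c)$.
\end{itemize}

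Suppose $I\cup E$ is harmonious. In a one-node model, making $q$ false
violates a rule iff $\kappa$ is true. So the truth condition is~$\K$. If $(*)$
fails at~$M$, choose for each $\rho$ and $\vec c$ a $\K$-extension in which
$H_\rho(\vec c)$ is false. In the fan of these extensions the set of leaves is
a solution, contrary to Theorem~\ref{thm:pointwise}.

Suppose $(*)$ holds. Every $M\in\K$ has a substructure in $\K$ with at most
$s$ elements. Hence for every $M\in\K$ some $H_\rho(\vec c)$ is true in all
$\K$-extensions of~$M$. It follows that $\K$ is subproduct-closed. It also
follows that every solution of $I$ includes the set $U$ of nodes all of whose
present and future structures are in~$\K$. Let $E$ be the elimination rules
constructed from \eqref{eq:normal}. As in Lemma~\ref{lem:grounds}, $U$ is a
solution of $I\cup E$, and every solution of $E$ is included in~$U$. So
$I\cup E$ is harmonious. To compute~$E$, search for $\sigma$, $\upsilon$, and
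a classical proof of \eqref{eq:normal}.

(2) Let $\psi$ be any sentence. Conjoin to it the statement that a new binary
relation is irreflexive, transitive, and serial. A satisfiable sentence
without identity has an infinite model, so this preserves satisfiability. Pass
to a relational Skolem normal form $\forall\vec t\,\exists\vec a\,\theta$,
with $\theta$ in disjunctive normal form. This sentence is satisfiable iff
$\psi$ is, and it has no finite models. For each of its letters $A$ add a
letter~$\bar A$, and write $\bar A$ for $\lnot A$ in~$\theta$. The disjuncts
become sets of atoms $\Pi_1,\dots,\Pi_l$. With all these letters as argument
letters, let $E$ consist of the rules
\begin{gather*}
\frac{\vdash q\qquad\vdash A(\vec t\,)\qquad\vdash\bar A(\vec t\,)}{C}
\qquad\qquad
\frac{\vdash q\qquad A(\vec t\,)\vdash C\qquad\bar A(\vec t\,)\vdash C}{C}
\\[1ex]
\frac{\vdash q\qquad\Pi_1\vdash C\quad\cdots\quad\Pi_l\vdash C}{C}.
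\end{gather*}
Let $\K$ be the class of structures in which each $\bar A$ is the complement
of $A$ and $\forall\vec t\,\exists\vec a\,\theta$ is true. The rules of $E$
are those of a set of countergrounds for $\K$ which cover its complement.

If $\psi$ is unsatisfiable, $\K$ is empty, and $E$ is itself harmonious by
Lemma~\ref{lem:grounds}. Suppose $\psi$ is satisfiable and $I\cup E$ is
harmonious, where $I$ may be empty. In a one-node model, making $q$ true
violates no rule iff the structure is in~$\K$. So the truth condition is~$\K$,
which is non-empty and has no finite members. This contradicts
\eqref{eq:normal}. Thus $E$ is harmonious iff it can be completed to a
harmonious set iff $\psi$ is unsatisfiable.
\end{proof}

\end{document}
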